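\documentclass[a4paper,UKenglish]{lipics-v2019}

\title{Multiple Pattern Matching in Linear Time with Constant Space per Pattern}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\newcommand*{\per}{\mathsf{per}}
\newcommand*{\lce}{\mathsf{lce}}
\newcommand*{\cls}{\mathcal{C}}

\begin{document}

\maketitle

\begin{abstract}
Galil and Seiferas showed that one pattern can be found in a read-only text in linear time with $O(1)$ words of memory. For $d$ patterns, the Aho--Corasick automaton retains linear time, but even its compressed versions need space that grows linearly with the trie of the patterns. We describe a deterministic algorithm that reports all $occ$ occurrences of $d$ patterns of total length $m$ in a text of length $n$ in $O(n + m + occ)$ time using only $O(d)$ words on top of the read-only input. The result holds for every $d$, for arbitrary pattern lengths, and for any integer alphabet of polynomial size. In the same space we find the leftmost occurrence of each pattern in $O(n + m)$ time. The best previous algorithm with $O(d)$ words, due to Fischer, Gagie, Gawrychowski, and Kociumaka, is randomized and takes $O(n\log n + m)$ time to find the leftmost occurrences. A standard argument shows that reporting in linear time requires $\Omega(d)$ bits, so the space cannot be improved by more than the word size.
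\end{abstract}

\section{Introduction}

In the multiple pattern matching problem one has to find all $occ$ occurrences of $d$ patterns of total length $m$ in a text of length $n$. Its time complexity was settled by Aho and Corasick~\cite{AhoCorasick}, and much of the later work aims to keep their linear time with less memory. For $d = 1$ this question has a complete answer: $O(1)$ words on top of the input suffice~\cite{CrochemorePerrin,GalilSeiferas}. In this paper we prove that $O(1)$ words per pattern suffice for every $d$. We start with a review of the known bounds.

The Aho--Corasick automaton takes $O(t)$ words, where $t \le m$ is the number of edges in the trie of the patterns. Belazzougui~\cite{Belazzougui} and Hon et al.~\cite{HonEtAl} compressed it without slowdown. Kosolobov and Sivukhin~\cite{KS19} reduced the space to $tH_k + (1.443 + \varepsilon)t + O(d\log\frac{t}{d})$ bits, where $H_k$ is the empirical entropy of the trie. They also pointed out that any such self-contained structure has to encode the patterns. To measure the memory needed for the search itself, one therefore gives the algorithm read-only access to its input, as in~\cite{GalilSeiferas}. In this model, searching for the patterns one by one takes $O(nd + m)$ time. We know of no better published deterministic bound for arbitrary patterns in $O(d)$ words. With randomization, Karp--Rabin fingerprints~\cite{KarpRabin} give $O(d)$ words and linear expected time if all patterns have equal length. For arbitrary lengths, Fischer et al.~\cite{FischerEtAl} gave a randomized algorithm that finds the leftmost occurrences in $O(n\log n + m)$ time and $O(d)$ words. The Monte Carlo streaming algorithms of~\cite{CliffordEtAl,GolanPorat} are faster (linear for constant alphabets~\cite{GolanPorat}), but they use $O(d\log m)$ words.

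We remove both the logarithmic factor and the randomization. Our algorithm is deterministic, uses $O(d)$ words, and reports all occurrences in $O(n + m + occ)$ time, with all preprocessing included in both bounds (Theorem~\ref{thm:main}). It can also find the leftmost occurrences in $O(n + m)$ time (Theorem~\ref{thm:leftmost}). The model is that of~\cite{FischerEtAl}. Unlike an automaton, the algorithm needs random access to the text and does not report the occurrences in text order.

The logarithmic factor in~\cite{FischerEtAl} arises because the patterns are split into classes by length and the text is scanned once per class. We use such classes too, but a class only \emph{probes} the text at regularly spaced positions. As in factor-based filters~\cite{CrochemoreEtAl}, a probe goes on only while the text agrees with some substring of the patterns. Short probes are cheap. A long probe shows that a piece of the text is a copy of a piece of a pattern. When such pieces are much longer in total than the patterns, we exclude parts of them from further probing, search for the shorter patterns recursively \emph{inside the longer ones}, and copy the answers, much as secondary occurrences are copied in Lempel--Ziv indexes~\cite{KarkkainenUkkonen}. The recursive instances are so small that we can afford to split their dictionaries, which makes the space decrease geometrically. Each class remembers what it has excluded in $O(d)$ \emph{bits}, so all classes together need $O(d)$ words.

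Section~\ref{sec:prelim} fixes the model and the tools. Section~\ref{sec:basic} solves the problem for long patterns. Section~\ref{sec:probes} describes the probes and the format in which answers are copied. Section~\ref{sec:main} presents the main algorithm and discusses its optimality. The appendix contains an auxiliary construction of synchronizing sets.

\section{Preliminaries}
\label{sec:prelim}

Positions in strings start from $0$. We use integer intervals $[i..j]$, $[i..j)$, $(i..j]$ and the corresponding notation for substrings. An occurrence of $P$ at position $k$ \emph{covers} a set $B$ if $B \subseteq [k..k{+}|P|)$. The shortest period of $X$ is denoted $\per(X)$. An interval is \emph{dyadic} if it has the form $[a2^j..(a{+}1)2^j)$.

We work in the word RAM with words of $\Theta(\log(n{+}m))$ bits. The text $T$ and the $d \ge 2$ distinct nonempty patterns are read-only strings over $[0..\sigma)$, where $\sigma \le (n{+}m)^{O(1)}$. The output is write-only. The special letters $\$$ and $\#$ do not occur in the input. Strings are never copied: a concatenation of pieces of length at least $\ell$ is accessed in $O(1)$ time through pointers stored for every $\ell$th position. We use without mention that radix sort in base $b + 1$ sorts $b$ integers from $[0..N]$ in $O(b + N)$ time and $O(b)$ words.

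\begin{lemma}[{see \cite{FineWilf}}]
\label{lem:fw}
If two substrings of one string have shortest periods $p$ and $q$ and overlap in at least $p + q$ positions, then $p = q$ and $p$ is the shortest period of their union.
\end{lemma}

\begin{lemma}[{see \cite{Duval,FischerEtAl}}]
\label{lem:period}
In $O(|X|)$ time and $O(1)$ words, one can find the lexicographically least rotation of $X$, decide whether $\per(X) \le |X|/2$, and, if so, compute $\per(X)$.
\end{lemma}

\subparagraph{Tries}
Until the proof of Theorem~\ref{thm:main}, and in the appendix, we assume that $\sigma \le d^{O(1)}$. We reserve one global array of $d$ buckets, which is not counted in the space bounds of the lemmas. With it, any $b$ letters can be grouped by equality in $O(b)$ time and space: we refine the groups by each of the $O(1)$ digits in base $d$, visiting and clearing only the nonempty buckets (see~\cite{CaiPaige}). All our tries are compacted and their edges are not ordered by letters. Grouping the relevant letters at each visited vertex gives three operations, each using $O(b)$ words:
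\begin{itemize}
\item build the trie of $b$ strings in time linear in $b$ and their total length;
\item given $b$ strings and a trie with $O(b)$ vertices, find the longest prefix of each string that can be read from the root, in time linear in $b$ and the total length of \emph{these prefixes};
\item advance $b$ pointers in such a trie by one letter each in $O(b)$ time.
\end{itemize}

\subparagraph{Synchronizing sets}
We use the notion of Kempa and Kociumaka~\cite{KempaKociumaka}, keeping only one direction of their density condition. Let $|X| = N$ and $1 \le \tau \le N/2$. A set $\Gamma \subseteq [0..N{-}2\tau]$ is \emph{$\tau$-synchronizing} if it has two properties:
\begin{itemize}
\item \emph{consistency}: if $X[i..i{+}2\tau) = X[k..k{+}2\tau)$, then $i \in \Gamma$ iff $k \in \Gamma$;
\item \emph{density}: if $i \in [0..N{-}3\tau{+}1]$ and $\Gamma \cap [i..i{+}\tau) = \emptyset$, then $\per(X[i..i{+}3\tau{-}1)) \le \tau/3$.
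\end{itemize}
The \emph{tree of $\Gamma$} is the trie of the strings $X[i..N)\#$ with $i \in \Gamma$. Closely related sets can be built in $b = O(N/\tau)$ words in linear expected time~\cite{BirenzwigeEtAl}, or deterministically in $O(N\log_b N)$ time when $b = \Omega(\log^2 N)$~\cite{KS24}. We need all values of $\tau$, so we prove the following lemma in the appendix.

\begin{lemma}
\label{lem:sync}
A $\tau$-synchronizing set of size $O(N/\tau)$ and its tree can be built in $O(N)$ time and $O(N/\tau)$ words.
\end{lemma}

For $i \le N - 2\tau + 1$, let $\delta(i)$ be the least $\delta \ge 0$ such that $i + \delta \in \Gamma \cup \{N{-}2\tau{+}1\}$. A \emph{gap} is a maximal interval of positions with the same value $i + \delta(i)$. Denote by $\lce(i,k)$ the length of the longest common prefix of $X[i..N)$ and $X[k..N)$. The next fact is standard (cf.~\cite{KempaKociumaka}).

\begin{lemma}
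\label{lem:lce}
If $X[i..i{+}3\tau) = X[k..k{+}3\tau)$ and $\delta(i) \le \delta(k)$, then $\lce(i,k) \ge \delta(i) + 2\tau - 1$. Equality holds if $\delta(i) < \delta(k)$.
\end{lemma}
\begin{proof}
The inequality is trivial if $\delta(i) \le \tau$. Otherwise, by density and Lemma~\ref{lem:fw}, the string $X[i..i{+}\delta(i){+}2\tau{-}1)$ has the period $\per(X[i..i{+}3\tau)) \le \tau/3$. The same holds for $k$, and the inequality follows. If $\lce(i,k) \ge \delta(i) + 2\tau$, then $i + \delta(i) \in \Gamma$, so $k + \delta(i) \in \Gamma$ by consistency, and $\delta(k) = \delta(i)$.
\end{proof}

\section{Basic Algorithm}
\label{sec:basic}

We first link each pattern to its longest proper prefix that is a pattern. These \emph{prefix links} are read off the trie of the patterns in $O(m)$ time and $O(d)$ words. They lead from the longest pattern occurring at a position to all the others. When all patterns are long, the longest ones can be found by the usual technique of splitting at a synchronizing position.

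\begin{lemma}
\label{lem:long}
Consider a string $S$ and a nonempty set of patterns, each of length at least $\ell$. Let $N$ be the total length of $S$ and the patterns. In $O(N)$ time and $O(N/\ell)$ words, one can output, for $k = 0, 1, \ldots, |S|{-}1$ in this order, the longest pattern occurring in $S$ at $k$, if any.
\end{lemma}
\begin{proof}
If $\ell < 3$, linear space is allowed, so we rename the letters and use the suffix tree of all the strings~\cite{Farach}. Otherwise, put $\tau = \lfloor \ell/3 \rfloor$ and $b = \lceil N/\ell \rceil$. Let $X$ be $S\$$ followed by all patterns, and apply Lemma~\ref{lem:sync} to $X$. A pattern $P$ placed in $X$ at position $p$ is \emph{anchored} if $\delta(p) + 2\tau \le |P|$, and \emph{periodic} otherwise.

For each of the two kinds, we give every pattern a \emph{group} and an interval, and every position $k$ of $S$ at most one group and a \emph{rank}. All these numbers are $O(b)$. A pattern will occur at $k$ iff it has the group of $k$ and its interval contains the rank of $k$.

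Write an anchored pattern as $P = UV$ with $|U| = \delta(p)$. By consistency, $P$ occurs at $k$ iff $X[k..k{+}\delta(k)) = U$, $k + \delta(k) \in \Gamma$, and $V$ occurs at $k + \delta(k)$. The group of $P$ is the vertex of the reversed $U$ in the trie of all such reversed strings. Its interval consists of the numbers of the leaves below $V$ in the tree of $\Gamma$, in depth first order. The rank of $k$ is the number of the leaf for $k + \delta(k)$. To find the groups of positions, we read each gap backwards in the trie of the reversed strings, starting just before its last position, and store the point reached. As $k$ later runs through the gap from left to right, we climb from this point to the root.

By consistency and Lemma~\ref{lem:lce}, a periodic pattern $P$ occurs at $k$ iff $X[k..k{+}3\tau) = P[0..3\tau)$ and $\delta(k) + 2\tau - 1 \ge |P|$. In particular, this requires $\delta(k) > \tau$. The group of $P$ is determined by $P[0..3\tau)$. The rank of $k$ is the number of distinct pattern lengths not exceeding $\delta(k) + 2\tau - 1$, and the interval of $P$ consists of all sufficiently large ranks. The rank is maintained by a pointer in the sorted list of distinct lengths, in time linear in the length of the gap.

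To find the group of a position $k$ with $\delta(k) > \tau$, note that $X[k..k{+}3\tau)$ has shortest period $q \le \tau/3$. This string is identified by its \emph{root}, the least rotation of its first $q$ letters, and its \emph{phase}, the offset of the first occurrence of the root. Within a gap, the root is fixed and the phase decreases by one modulo $q$ at each step. We compute the roots of the $O(b)$ long gaps and periodic patterns by Lemma~\ref{lem:period} and identify equal roots with a trie. For each root, we sort the at most $\tau$ distinct phases of its patterns. A pointer into this list, initialized in $O(\tau)$ time per long gap, gives the group of each $k$.

Thus, groups and ranks are produced from left to right in $O(N)$ total time. We process the positions in batches of $b$. The intervals of one group are nested or disjoint, and the longest pattern at $k$ has the innermost interval containing the rank (ties are broken by length). So a batch is answered in $O(b)$ time by radix sorting its positions together with all interval endpoints and sweeping with a stack. For each $k$ we output the longer of the two answers.
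\end{proof}

A \emph{class} is the set of all patterns with lengths in $[\ell..2\ell)$, where $\ell$ is a power of two. Applying Lemma~\ref{lem:long} to overlapping pieces of $T$ of length $\Theta(d\ell)$, one can process a single class in linear time and $O(d)$ words. This already gives a deterministic algorithm with running time $O(n\log m + m + occ)$. The rest of the paper removes the factor $\log m$.

\section{Probes and Tables}
\label{sec:probes}

\subparagraph{Probes}
Our first tool estimates how far each of several strings can be matched in a reference string $R$. Apart from a fixed budget, it spends time only in proportion to the copies of pieces of $R$ that it exhibits.

\begin{lemma}
\label{lem:probe}
Suppose we are given a string $R$ with $|R| \le D\tau$ and at most $D$ other strings. For each of these strings $Q$, one can compute a number $z = z(Q)$, which is zero or a power of two, such that
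\begin{enumerate}
\item $4z \le |Q|$ and $Q[z..4z)$ occurs in $R$ at a known position;
\item no prefix of $Q$ longer than $64(z + \tau)$ occurs in $R$.
\end{enumerate}
This takes $O(D\tau + \sum_Q z(Q))$ time and $O(D)$ words.
\end{lemma}
\begin{proof}
Put $z = 0$ if $|Q| < 3\tau$ or $Q[0..3\tau)$ does not occur in $R$. In particular, we may assume that $|R| \ge 3\tau$. Apply Lemma~\ref{lem:sync} to $R$. Then apply Lemma~\ref{lem:long} to the text $R$ and the distinct strings $Q[0..3\tau)$, and retain for each of them an occurrence $k$ with the largest $\delta(k)$. All this takes $O(D\tau)$ time.

For each $Q$ with such an occurrence, compute naively the length $\lambda \ge 3\tau$ of the longest common prefix of $Q$ and $R[k..|R|)$. Put $\alpha = \min\{\delta(k), \lambda - 2\tau + 1\}$. Next, for all $Q$ together, find the largest $\beta$ such that $Q[\alpha..\beta)$ can be read in the tree of $\Gamma$. We now know occurrences of both $Q[0..\lambda)$ and $Q[\alpha..\beta)$ in $R$. Apart from $O(D)$ time in total, we have spent $O(y)$ time on $Q$, where $y = \max\{\lambda, \beta\}$.

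We claim that no prefix of $Q$ longer than $y$ occurs in $R$. Suppose that $Q[0..\mu)$ occurs at $k'$ and $\mu > \lambda$. Then $\lce(k', k) = \lambda$, and $\delta(k') \le \delta(k)$ by the choice of $k$. By Lemma~\ref{lem:lce}, $\delta(k') \le \lambda - 2\tau + 1$, with equality unless $\delta(k') = \delta(k)$. Hence, $\delta(k') = \alpha$. Since $\alpha + 2\tau \le \mu$, we have $k' + \alpha \le |R| - 2\tau$, so $k' + \alpha \in \Gamma$. Therefore, $\beta \ge \mu$.

If $\beta \ge 8\lambda$, let $z$ be the largest power of two not exceeding $\beta/4$. Then $z > \beta/8 \ge \alpha$, so $Q[z..4z)$ lies in $Q[\alpha..\beta)$. Otherwise, let $z$ be the largest power of two not exceeding $\lambda/4$, or zero if $\lambda < 4$. Then $Q[z..4z)$ lies in $Q[0..\lambda)$. In both cases $y \le 64(z + \tau)$.
\end{proof}

\subparagraph{Tables}
Our recursion cannot return occurrences one by one. Each would have to pass through many calls, and some would correspond to no occurrence in $T$. It will instead pass pointers to the following structures. We assume that $\per(P)$ has been precomputed for all patterns with $\per(P) \le |P|/2$.

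\begin{lemma}
\label{lem:table}
Let $\cls$ be a class with lengths in $[\ell..2\ell)$, where $\ell \ge 2$, and let $|F| = 4\ell$. Suppose we receive, from left to right, the longest pattern of $\cls$ occurring at each position of $F$. Then in $O(\ell)$ time and $O(|\cls|)$ words we can build a \emph{table} that, given any $\ell/2$ consecutive positions, lists all $o$ occurrences of patterns of $\cls$ starting there in $O(1 + o)$ time.
\end{lemma}
\begin{proof}
Cut the positions of $F$ into eight segments of length $\ell/2$ and fix one of them. By Lemma~\ref{lem:fw}, the occurrences of $P \in \cls$ starting in the segment form an arithmetic progression with difference $\per(P)$. If $P$ is a prefix of $P' \in \cls$ and $P'$ occurs twice in the segment, then $\per(P') = \per(P)$, again by Lemma~\ref{lem:fw}. So the occurrences of $P'$ always form a contiguous part of the progression of $P$. Hence, if $c$ prefix links from $\cls$ lead to $P$, the positions where $P$ is the longest pattern form at most $c + 1$ maximal progressions with difference $\per(P)$. The segment thus has at most $2|\cls|$ such progressions.

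We build them on the fly, keeping for each pattern a pointer to its latest progression (these pointers form a global array and are cleared after use). The progressions are kept in two lists, one by increasing first element and one by decreasing last element. The second list is maintained by moving a progression to the front whenever it grows.

A query consists of a suffix of one segment and a prefix of the next. The progressions meeting a prefix form an initial part of the first list, and those meeting a suffix form an initial part of the second. We enumerate their elements in the queried range and follow the prefix links within $\cls$.
\end{proof}

\section{Main Algorithm}
\label{sec:main}

The algorithm is recursive. A \emph{call} of depth $s \ge 0$ receives a string $S$ and some nonempty classes with $D$ patterns in total, all of length at least $2^{s+1}$. The class with lengths in $[2^{j+s+1}..2^{j+s+2})$ has \emph{level} $j$ in this call. Its \emph{cells} are the dyadic intervals of length $2^j$ contained in $[0..|S|)$. Thus, the cells of a class are halved at each step of the recursion, and any shifted cell of a caller contains a cell of the callee.

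A call does not report occurrences. Instead, it \emph{announces} some of its cells to the caller, which handles each announcement immediately. An announcement of a cell $B$ of level $j$ carries an integer \emph{shift} $\Delta$ and a pointer to a table, built for the class of level $j$ and some string $F$. We require two properties.
\begin{description}
\item[(A1)] For every pattern $P$ of level $j$ and every integer $k$ with $B \subseteq [k..k{+}|P|)$, $P$ occurs in $S$ at $k$ iff $P$ occurs in $F$ at $k + \Delta$.
\item[(A2)] No cell is announced twice. Every cell covered by an occurrence of a pattern of its own level is announced.
\end{description}

Let $M_j$ be the total length of the patterns of level $j$ (zero if there are none). Define the \emph{budgets}
$$W_{-1} = D, \qquad W_j = \lceil \tfrac{3}{2} W_{j-1} \rceil + M_j .$$
Note that $W_j \ge M_j + D(j + 1)$.

A \emph{chunk} of level $j$ is an interval $[cD2^j..(c{+}1)D2^j)$ that starts inside $S$. It contains at most $D$ cells of level $j$. Only levels that have patterns are considered. The chunks form a forest under inclusion, and we process them in preorder from left to right. While doing so, we \emph{keep} certain dyadic intervals called zones. A cell is \emph{dead} if its level is positive and it is contained in a kept zone. Otherwise it is \emph{live}.

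Consider a chunk of level $j$. Let $R$ be the concatenation of the patterns of level $j$, and put $\ell = 2^{j+s+1}$ and $\tau = \lceil M_j / D \rceil$. The chunk is processed in five steps.

\begin{enumerate}
\item \emph{Find the live cells} of level $j$ in the chunk. This depends only on zones kept at higher levels, which are already known.

\item \emph{Probe.} For each live cell $B = [a..a{+}2^j)$, let $x = a + 3\cdot 2^{j-2}$ and $Q = S[x..x{+}2^{j-3})$. If $j < 3$, let $Q$ be empty. Apply Lemma~\ref{lem:probe} to $R$ and these strings, obtaining a number $z$ for each live cell.

\item \emph{Search directly.} Call a live cell \emph{suspicious} if $64(z + \tau) \ge 2^{j-3}$. For each such cell, let $F = S[a{-}2\ell..a{+}2\ell)$, with $\$$ at positions outside $S$. Apply Lemma~\ref{lem:long} to the patterns of level $j$ and the concatenation of these strings, separated by $\$$. For each $F$ in turn, build the table, announce the cell with shift $2\ell - a$, and discard the table.

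\item \emph{Choose zones.} A live cell with $z \ge 2^{s+3}$ has the \emph{zone}
$$J = [x + 2z\ ..\ x + 2z + z/2^{s+2}).$$
Lemma~\ref{lem:probe} provides a number $\Delta_J$ such that $S[x{+}z..x{+}4z)$ occurs in $R$ at $x + z + \Delta_J$. Let $Y$ be the total length of the zones of the chunk. If $Y < 200W_j$, keep no zones and skip step~5. Otherwise, let $u$ be the least power of two with $u \ge Y/(2D)$, and keep the zones of length at least $u$. The other zones are shorter than $Y/(2D)$, so the kept ones have total length at least $Y/2$.

\item \emph{Recurse.} Among the classes of levels $1, \ldots, j{-}1$, choose a median one, so that those below it and those above it each hold at most $D/2$ patterns. This gives three parts: lower, median, and upper. For each nonempty part, make a call of depth $s + 1$ on the string $R$. A class of level $i$ has level $i - 1$ there.

For a cell $B$ of level $i \ge 1$ inside a kept zone $J$ of this chunk, let $\phi(B)$ be the leftmost dyadic interval of length $2^{i-1}$ contained in $B + \Delta_J$. Whenever a callee announces a cell $B'$ with shift $\Delta$, announce every $B$ with $\phi(B) = B'$, using the same table and the shift $\Delta + \Delta_J$.
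\end{enumerate}

The offsets in steps 2 and 4 are chosen so that no position of $S$ pays for two probes.

\begin{lemma}
\label{lem:disjoint}
The kept zones of a call are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $J$ be a kept zone of a cell $B$ of level $j$. Since $4z \le 2^{j-3}$ and $x$ is a multiple of $2^{j-2}$, the interval $J$ is dyadic and lies in the last quarter of $B$. So zones of the same level are disjoint.

Suppose that $J$ meets the zone of a cell $B'$ of lower level. As $B'$ has a zone, it is live and has positive level, so it is not contained in $J$. Hence, $J \subsetneq B' \subsetneq B$. There are four cases.
\begin{itemize}
\item If $|B'| \le 2z$, then $B'$ starts at $x + 2z$ and $J$ lies in its first half.
\item If $|B'| = 4z$, then $B'$ starts at $x$ and $J$ lies in its third quarter.
\item If $8z \le |B'| \le 2^{j-2}$, then $B'$ starts at $x$ and $J$ lies in its first half.
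\item If $|B'| = 2^{j-1}$, then $x$ is the midpoint of $B'$ and $J$ lies in its third quarter.
\end{itemize}
In every case $J$ avoids the last quarter of $B'$, which contains the zone of $B'$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:correct}
Every call satisfies (A1) and (A2).
\end{lemma}
\begin{proof}
We use induction on the number of classes, which decreases in each recursive call.

A live cell can be announced only in step~3. There (A1) holds because $F$ contains every interval shorter than $2\ell$ that contains the cell. If a pattern of level $j$ covers a live cell of level $j$, then the whole string $Q$ occurs in $R$. By Lemma~\ref{lem:probe}, the cell is suspicious, so it is announced. (For $j < 3$, all live cells are suspicious.)

A dead cell $B$ of level $i$ lies in exactly one kept zone $J$, by Lemma~\ref{lem:disjoint}. Its class is passed to exactly one callee of the chunk that kept $J$, so $B$ is announced at most once. Let $P$ be a pattern of level $i$ and let $B \subseteq [k..k{+}|P|)$. Since $|P| < 2^{i+s+2} \le 2^{s+2}|J| = z$, we have $[k..k{+}|P|) \subseteq [x{+}z..x{+}4z)$. Therefore, $P$ occurs in $S$ at $k$ iff it occurs in $R$ at $k + \Delta_J$. Moreover, $\phi(B) \subseteq [k{+}\Delta_J..k{+}\Delta_J{+}|P|)$. So both properties for $B$ follow from the same properties for $\phi(B)$ in the callee.
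\end{proof}

Define the \emph{size} of a call as $\nu = |S| + W_h$, where $h$ is its highest level.

\begin{lemma}
\label{lem:cost}
A call of depth $0$ and size $\nu$ with $D$ patterns, together with all its recursive calls, can be executed in $O(\nu)$ time and $O(D)$ words.
\end{lemma}
\begin{proof}
We first analyze one call of depth $s$. We exclude the work of its callees but include the handling of their announcements.

\emph{Step 1.} For each level, we store a \emph{record} of its most recent chunk. The record consists of $u$ and a bit string with one entry per cell: $|J|/u$ ones followed by a zero if the cell has a kept zone $J$, and a single zero otherwise. The entry determines $z$ and hence $J$. As $Y/u \le 2D$, the string has at most $3D$ bits. The number of levels with patterns is at most $D$ and is also $O(\log m)$, which is of the order of the word size. Hence, all records together occupy $O(D)$ words.

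When a chunk is processed, the records of the higher levels describe its ancestors. Each record has a cursor at the cell containing the left end of the current chunk, and the entry of this cell is stored in decoded form. The left ends never decrease, so the cursors only move forward. To find the dead cells, we take from each higher record the decoded entry and read the following entries whose cells begin in the current chunk. By Lemma~\ref{lem:disjoint}, no cell is marked dead twice, so this takes $O(D)$ time plus the time to read bits. A record of level $j$ is read at most once by its cursor and once by each lower level. We charge this $O(D(j{+}1)) = O(W_j)$ time to the chunk that wrote the record.

\emph{Steps 2--4.} We have $D\tau \le W_j$, and the numbers $z$ of the chunk sum to at most $2^{s+2}Y + 2^{s+3}D$. For a suspicious cell, $|F| = 2^{j+s+3} = O(2^s(z + \tau))$. By Lemmas~\ref{lem:long}, \ref{lem:probe}, and~\ref{lem:table}, these steps take $O(4^s(Y + W_j))$ time. They use $O(D)$ words, since the strings in step~3 have total length $O(D\ell)$.

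\emph{Step 5.} Cut $R$ into blocks of length $u$. There are at most $D$ blocks because $Y \ge 200M_j$. For each block, list the kept zones $J$ of the chunk such that $J + \Delta_J$ meets the block. The lists have at most $\sum_J (|J|/u + 1) \le 3D$ elements in total. When a callee announces $B'$, we inspect the list of the block containing the first position of $B'$. Each zone contains at most one cell $B$ with $\phi(B) = B'$, and this cell is found in $O(1)$ time.

By (A2), the callees make at most $2M_j$ announcements. The blocks meeting $J + \Delta_J$ span at most $3|J|$ positions, so $J$ is inspected at most $\sum_{i=1}^{j-1} (3|J|/2^{i-1} + 1) \le 6|J| + j$ times. Thus, step~5 takes $O(Y + W_j)$ time and $O(D)$ words.

\emph{Time of one call.} Unfolding the recurrence gives $W_j = O(D(\frac{3}{2})^j + \sum_{i \le j} M_i(\frac{3}{2})^{j-i})$. Patterns of level $i$ are shorter than $2^{i+s+2}$, so $\sum_i M_i/2^i \le 2^{s+2}D$. Therefore, $\sum_j W_j/(D2^j) = O(2^s)$. Also $\sum_{j \le h} W_j \le 3W_h$. Hence, the budgets of all chunks sum to at most
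$$\sum_{j=0}^{h} \Big(\frac{|S|}{D2^j} + 1\Big) W_j = O(2^s\nu).$$
In every chunk, $Y$ is at most $200W_j$ plus twice the total length of its kept zones. By Lemma~\ref{lem:disjoint}, the values $Y$ also sum to $O(2^s\nu)$. So the call takes $O(8^s\nu)$ time.

\emph{The whole recursion.} Let $W'$ denote the budgets of a callee of a chunk of level $j$. By induction, $W'_{i-1} \le W_i$ for all $i \ge 0$, so the callee has size at most $M_j + W_j \le 2W_j$. The chunk has at most three callees, and it keeps zones of total length at least $100W_j$. By Lemma~\ref{lem:disjoint}, all callees of a call have total size at most $\frac{6}{100}|S| \le \nu/16$. If the call of depth $0$ has size $\nu$, the total time is therefore $\sum_s O(8^s \cdot 16^{-s}\nu) = O(\nu)$.

Finally, every callee either has at most half of the patterns of its caller, or has a single class and makes no further calls. So the calls active at any moment use $O(D + D/2 + D/4 + \cdots) = O(D)$ words.
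\end{proof}

We are ready for the main theorem. From now on, the alphabet is an arbitrary integer alphabet of polynomial size.

\begin{theorem}
\label{thm:main}
Given read-only access to a text of length $n$ and to $d$ patterns of total length $m$ over an alphabet $[0..(n{+}m)^{O(1)})$, one can deterministically report all $occ$ occurrences of the patterns in the text in $O(n + m + occ)$ time using $O(d)$ words of space.
\end{theorem}
\begin{proof}
Suppose first that $\sigma \le d^{O(1)}$. Patterns of length one are found by applying Lemma~\ref{lem:long} to consecutive pieces of $T$ of length $d$. All other classes with $\ell \ge (n{+}m)/d$ are handled together by one application of Lemma~\ref{lem:long} to $T$, followed by the prefix links.

For the remaining classes, we make a call of depth $0$ on $T$. Its highest level $h$ satisfies $d2^h < n + m$, and $W_h = O(d2^h)$, so its size is $O(n + m)$. When it announces a cell $[a..a{+}2^j)$ with shift $\Delta$, we query the table for the $2^j = \ell/2$ positions $(a{-}2^j{+}\Delta..a{+}\Delta]$ and report the results shifted back by $\Delta$. Patterns of level $j$ have length at least $2^{j+1}$, so any of them starting in $(a{-}2^j..a]$ covers the cell. By Lemma~\ref{lem:correct}, each occurrence is reported exactly once and nothing else is reported. The bounds follow from Lemmas~\ref{lem:table} and~\ref{lem:cost}.

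Now we remove the assumption on $\sigma$. It holds automatically unless $d < (n{+}m)^{\varepsilon}$, where $\varepsilon > 0$ is a constant as small as we wish. Apart from the prefix links, it is used only in Lemmas~\ref{lem:long} and~\ref{lem:probe} and their calls to Lemma~\ref{lem:sync}. We run the algorithm separately for long and short patterns.

\emph{Patterns of length at least $d^4$.} Here the assumption is needed only for tries. We build each trie by inserting the strings one by one, with children stored in lists. Then we put its edges in a deterministic dictionary that has linear size and constant query time and is built in $O(d\log d)$ time~\cite{Ruzic}. This supports all three trie operations at an extra cost of $O(d^2)$ per trie. Every application of Lemma~\ref{lem:long} or~\ref{lem:probe} now has $\tau = \Omega(d^3)$ and is allowed $\Omega(\tau)$ time. It builds $O(\log d\log\tau)$ tries (see the appendix), so the extra cost is absorbed.

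\emph{Patterns shorter than $d^4$.} They contain at most $d^5$ distinct letters. By~\cite{FKS}, some function $f(c) = (ac \bmod p) \bmod q$, with $a < p = O(d^{10}\log\sigma)$ and $q = O(d^{10})$, is injective on these letters. Exhaustive search finds it in $O(1)$ words and $(d\log\sigma)^{O(1)} = O(n + m)$ time. We put $f(\$) = \$$, run both lemmas on the images of the strings under $f$, and eliminate false matches as follows.

In Lemma~\ref{lem:probe}, $f$ is injective on the letters of $R$. So either all occurrences of $f(Q[0..3\tau))$ in $f(R)$ are true or none is, and computing $\lambda$ on the original letters tells which. In the tree, we choose edges by images and check each letter against the original one.

In the other applications of Lemma~\ref{lem:long}, call a position of $S$ \emph{foreign} if it is covered by an occurrence of some $f(P)$ but its letter differs from the corresponding letter of $P$. By injectivity, this does not depend on which covering occurrence is used. So one run on $f(S)$ finds all foreign positions with one comparison per position. In each block of $\ell$ positions, we remember the first and the last foreign position and treat them as $\$$ in a second run. Any interval of length at least $\ell$ that contains a foreign position contains a remembered one. Hence, the second run sees exactly the true occurrences.
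\end{proof}

The term $occ$ can be dropped for the problem studied in~\cite{FischerEtAl}.

\begin{theorem}
\label{thm:leftmost}
In the setting of Theorem~\ref{thm:main}, one can deterministically find the leftmost occurrence of every pattern, or establish that it has none, in $O(n + m)$ time using $O(d)$ words.
\end{theorem}
\begin{proof}
For each pattern, we maintain the leftmost occurrence seen so far. We do not follow prefix links during the search; instead, we propagate the minima along them at the end. It remains to avoid enumerating the progressions in the tables.

Store the sixteen lists of a table as arrays. All announcements using one table are made before the next table is built. An announcement of a cell $[a..a{+}2^j)$ of $T$ selects initial parts of at most two arrays, and we find their ends by binary search in $O(j + 1)$ time. At each such end we store the announcement, unless one with smaller $a$ is already stored there. Before the table is discarded, a backward sweep over each array finds, for each entry, the announcement with the smallest $a$ that selects it. The first element of the progression in the range of this announcement gives the leftmost occurrence that the entry would have produced, and we use it to update the minimum.

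The sweeps cost no more than building the table. By (A2), the binary searches cost $\sum_j O((j{+}1)n/2^j) = O(n)$.
\end{proof}

Splitting the dictionary into parts of $b \le d$ patterns gives $O(nd/b + m + occ)$ time with $O(b)$ words. Some slowdown is unavoidable below $\Omega(d)$ bits. This is a routine application of the method of Borodin and Cook~\cite{BorodinCook} (see~\cite{Dinur} for closely related trade-offs), and we include it for completeness.

\begin{theorem}
\label{thm:lower}
Let $c$ be a constant. Any deterministic algorithm that reports all occurrences using at most $cd$ reads of letters on inputs with $n = m = \sigma = d$ needs $\Omega(d)$ bits of space.
\end{theorem}
\begin{proof}
Let the text and the sequence of one-letter patterns be independent random permutations of the alphabet, so that $occ = d$. At the cost of increasing $c$ by two and the space by $O(\log d)$ bits, we may assume that the algorithm reads both letters of an occurrence just before reporting it. Put $\varepsilon = 1/(50c)$ and cut the computation into stages of $h = \lfloor \varepsilon d \rfloor$ reads. For large $d$, some stage reads both letters of at least $k = \lceil h/(4c) \rceil$ occurrences.

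Fix a memory state and run the algorithm from it for $h$ reads. Given the previous reads of this run, each read completes a new pair of equal letters with probability at most $h/(d - h) \le 2\varepsilon$. So $k$ pairs are completed with probability at most $\binom{h}{k}(2\varepsilon)^k \le (8ec\varepsilon)^k \le 2^{-k}$. For every input some state succeeds, so there are at least $2^k$ states.
\end{proof}

It remains open whether the bounds of Theorem~\ref{thm:main} can be achieved when the occurrences must be reported in text order.

\begin{thebibliography}{99}

\bibitem{AhoCorasick} A.~V. Aho and M.~J. Corasick. Efficient string matching: an aid to bibliographic search. \emph{Commun. ACM}, 18(6), 1975.

\bibitem{Belazzougui} D.~Belazzougui. Succinct dictionary matching with no slowdown. In \emph{Proc. CPM}, 2010.

\bibitem{BirenzwigeEtAl} O.~Birenzwige, S.~Golan, and E.~Porat. Locally consistent parsing for text indexing in small space. In \emph{Proc. SODA}, 2020.

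\bibitem{BorodinCook} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2), 1982.

\bibitem{CaiPaige} J.~Cai and R.~Paige. Using multiset discrimination to solve language processing problems without hashing. \emph{Theor. Comput. Sci.}, 145, 1995.

\bibitem{CliffordEtAl} R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and T.~Starikovskaya. Dictionary matching in a stream. In \emph{Proc. ESA}, 2015.

\bibitem{ColeVishkin} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inf. Control}, 70(1), 1986.

\bibitem{CrochemoreEtAl} M.~Crochemore, A.~Czumaj, L.~G\k{a}sieniec, S.~Jarominek, T.~Lecroq, W.~Plandowski, and W.~Rytter. Speeding up two string-matching algorithms. \emph{Algorithmica}, 12, 1994.

\bibitem{CrochemorePerrin} M.~Crochemore and D.~Perrin. Two-way string matching. \emph{J. ACM}, 38(3), 1991.

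\bibitem{Dinur} I.~Dinur. Tight time-space lower bounds for finding multiple collision pairs and their applications. In \emph{Proc. EUROCRYPT}, 2020.

\bibitem{Duval} J.-P. Duval. Factorizing words over an ordered alphabet. \emph{J. Algorithms}, 4(4), 1983.

\bibitem{Farach} M.~Farach. Optimal suffix tree construction with large alphabets. In \emph{Proc. FOCS}, 1997.

\bibitem{FineWilf} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16, 1965.

\bibitem{FischerEtAl} J.~Fischer, T.~Gagie, P.~Gawrychowski, and T.~Kociumaka. Approximating LZ77 via small-space multiple-pattern matching. In \emph{Proc. ESA}, 2015. Full version: arXiv:1504.06647.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

\bibitem{GalilSeiferas} Z.~Galil and J.~Seiferas. Time-space-optimal string matching. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

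\bibitem{Zooming} L.~G\k{a}sieniec, W.~Plandowski, and W.~Rytter. The zooming method: a recursive approach to time-space efficient string-matching. \emph{Theor. Comput. Sci.}, 147, 1995.

\bibitem{GolanPorat} S.~Golan and E.~Porat. Real-time streaming multi-pattern search for constant alphabet. In \emph{Proc. ESA}, 2017.

\bibitem{HarelTarjan} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.}, 13(2), 1984.

\bibitem{HonEtAl} W.-K. Hon, T.-H. Ku, R.~Shah, S.~V. Thankachan, and J.~S. Vitter. Faster compressed dictionary matching. \emph{Theor. Comput. Sci.}, 475, 2013.

\bibitem{Johnson} D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{J. Comput. Syst. Sci.}, 9(3), 1974.

\bibitem{KarkkainenUkkonen} J.~K\"arkk\"ainen and E.~Ukkonen. Lempel--Ziv parsing and sublinear-size index structures for string matching. In \emph{Proc. WSP}, 1996.

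\bibitem{KarpRabin} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.

\bibitem{KempaKociumaka} D.~Kempa and T.~Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. In \emph{Proc. STOC}, 2019.

\bibitem{KS19} D.~Kosolobov and N.~Sivukhin. Compressed multiple pattern matching. In \emph{Proc. CPM}, 2019. arXiv:1811.01248.

\bibitem{KS24} D.~Kosolobov and N.~Sivukhin. Construction of sparse suffix trees and LCE indexes in optimal time and space. In \emph{Proc. CPM}, 2024. arXiv:2105.03782.

\bibitem{Ruzic} M.~Ru\v{z}i\'c. Constructing efficient dictionaries in close to sorting time. In \emph{Proc. ICALP}, 2008.

\end{thebibliography}

\appendix
\section{Construction of Synchronizing Sets}

Here we prove Lemma~\ref{lem:sync}. Extend $X$ in both directions by infinitely many letters $\$$, and write $X\langle c, r\rangle = X[c{-}r..c{+}r]$. For a set $A$ of strings of length $2r + 1$, a position $c$ is an \emph{$A$-center} if $X\langle c, r\rangle \in A$. We first serve only half of the string. The proof uses local minima as in~\cite{ColeVishkin,KS24}, nested aperiodic substrings as in~\cite{Zooming}, and Johnson's greedy algorithm for satisfiability~\cite{Johnson}.

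\begin{lemma}
\label{lem:half}
Let $G = 2^h$. Suppose we are given $b$ substrings of $X$, called blocks, each of length $4G$ and with shortest period greater than $G$. In $O(bG)$ time and $O(b)$ words, one can find a set $A$ of at most $b$ substrings of length $16G + 1$ such that
\begin{enumerate}
\item any two $A$-centers are at distance at least $G$;
\item for at least $b/2$ blocks, some $A$-center is within distance $24G$ of all positions of the block.
\end{enumerate}
Within the same bounds, one can list the $A$-centers within distance $24G$ of each block.
\end{lemma}
\begin{proof}
Let $g \ge 2$ be a power of two. If a string of length $4g$ has shortest period greater than $g$, then, by Lemma~\ref{lem:fw}, one of its substrings of length $2g$ at offsets $0$, $g$, $2g$ has shortest period greater than $g/2$. Iterating this with Lemma~\ref{lem:period}, we find in each block, in $O(G)$ time, an \emph{origin} $o$ such that $\per(X\langle o, 4g\rangle) > g$ for all powers of two $g \le G$.

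Put a token at each origin. Tokens will move and some will be dropped. For $j = 0, \ldots, h$, let $A_j$ be the set of the strings $X\langle c, 8\cdot 2^j\rangle$ over the token positions $c$ after $j$ phases. We ensure that $A_j$-centers are at distance at least $2^j$ from each other, which is trivial for $j = 0$. We also ensure that the central part of each string of $A_{j+1}$ belongs to $A_j$. The result is $A = A_h$. Let us describe the phase that produces $A_{j+1}$. Put $g = 2^{j+1}$ and $k = h - j + 3$.

\emph{Leaving periodic regions.} If a token at $c$ has $p = \per(X\langle c, 5g\rangle) < g$, move it towards its origin in steps of $p$ until $p$ is no longer a period of $X\langle c, 5g\rangle$. Such a step is made only when $|c - o| > g$, so the token gets closer to its origin. The string $X\langle c, 4g\rangle \in A_j$ does not change. By Lemma~\ref{lem:fw}, in the end $\per(X\langle c, 5g\rangle) \ge g$.

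Let $\Lambda$ be the set of the resulting strings $X\langle c, 5g\rangle$, which we call \emph{labels}. Two $\Lambda$-centers are \emph{neighbors} if their distance is less than $g$. Every $\Lambda$-center is an $A_j$-center, so it has at most one neighbor on each side. Neighbors have different labels, since labels have no period smaller than $g$.

\emph{Scanning.} Build the trie of the labels, each read from its middle letter outwards, alternating sides. To test a position $c$, read $X[c], X[c{-}1], X[c{+}1], \ldots$ in the trie. Let $i \le j$ be the largest number such that all of $X\langle c, 8\cdot 2^i\rangle$ was matched, or $i = 0$ if there is none. The test takes $O(2^i)$ steps. If $i > 0$, then $c$ is an $A_i$-center. All $\Lambda$-centers are $A_i$-centers too, so the next $2^i - 1$ positions can be skipped. Thus, the $\Lambda$-centers in an interval of length $L \ge g$ are enumerated with their labels, in either direction, in $O(L)$ steps. Running the scans side by side, we handle $O(b)$ intervals in $O(bL)$ time and $O(b)$ words. The same method applied to $A_h$ proves the last claim of the lemma.

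\emph{Ordering the labels.} For each token and each direction, follow neighbors starting at the token. If the first $2k$ centers exist and have distinct labels, call these labels a \emph{trail}. Trails are not stored. They are recognized by $O(k)$ scans, and each further scan regenerates all of them in $O(bkg)$ time.

We color the labels with $0$ and $1$ and order them by color, breaking ties arbitrarily. If a trail is decreasing in this order, then its first $k$ labels all have color $1$ or its last $k$ labels all have color $0$. This gives at most $4b$ bad events. Give an event weight $2^i$ if $i$ of its labels are colored and it is still possible, and weight $0$ if it is impossible. Color the labels one at a time so that the total weight does not increase; one of the two colors always achieves this. In the end at most $4b2^{-k}$ bad events hold, so at most that many trails are decreasing.

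To do this in $O(b)$ words, count the appearances of each label in the trails. Each label appears at most $2b$ times, and there are at most $4bk$ appearances in total. Split the labels into $O(k)$ groups with at most $4b$ appearances each. For each group, collect its appearances by one scan and color its labels. This takes $O(bk^2g)$ time.

\emph{Descending.} A $\Lambda$-center is a \emph{local minimum} if its label is smaller than the labels of its neighbors. Move each token to a neighbor with a smaller label until it reaches a local minimum. It never changes direction. If it makes $2k - 1$ moves, it has traversed a decreasing trail, and we drop it. Whether $c$ is a local minimum is determined by $X\langle c, 6g\rangle$. So every $A_{j+1}$-center is a local minimum. Two local minima cannot be neighbors, and hence $A_{j+1}$-centers are at distance at least $g = 2^{j+1}$.

\emph{Analysis.} Write $t = h - j \ge 1$. In total, at most $\sum_{t \ge 1} 4b2^{-t-3} = b/2$ tokens are dropped. A phase increases the distance of a token from its origin by less than $2kg$. So this distance is $O(kg)$ during the phase, which bounds the time to leave a periodic region. In the end the distance is at most $\sum_{t \ge 1} 4G(t + 3)2^{-t} = 20G$, which gives property~2. The total time is $\sum_{t \ge 1} O(b(t + 3)^2 2^{-t}G) = O(bG)$.
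\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sync}]
If $\tau < 64$, take $\Gamma = [0..N{-}2\tau]$ and proceed to the tree. Otherwise, let $G$ be the largest power of two not exceeding $\tau/64$.

\emph{Periodic positions.} Call $y$ \emph{periodic} if $\per(X[y..y{+}4G)) \le G$. For each multiple $t$ of $2G$, we test whether $X[t..t{+}2G)$ has shortest period at most $G$ and, if so, extend this period by up to $2G$ letters in both directions. By Lemma~\ref{lem:fw}, this determines the periodic positions in $(t{-}2G..t]$, and they form an interval. Call $y$ a \emph{switch} if exactly one of $y$ and $y + 1$ is periodic. There are $O(N/G)$ switches in $[0..N)$, and we find them in $O(N)$ time. Call $y \in [0..N)$ \emph{clean} if no position in $(y{-}4G..y]$ is periodic.

\emph{Selected positions.} Cut $X$ into blocks of length $4G$, and let $U_1$ be the set of blocks that contain a clean position. They all have shortest period greater than $G$. In round $r = 1, 2, \ldots$, apply Lemma~\ref{lem:half} to $U_r$, obtaining a set $A^{(r)}$. Let $U_{r+1}$ consist of the blocks of $U_r$ for which the condition in property~2 fails. Then $|U_{r+1}| \le |U_r|/2$, and we stop when no block is left.

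For a clean position $y$, let $\rho(y)$ be the least $r$ such that some $A^{(r)}$-center is within distance $24G$ of $y$. This number exists, and the block of $y$ belongs to $U_1, \ldots, U_{\rho(y)}$. Call $c$ \emph{selected} if it is an $A^{(\rho(y))}$-center for some clean $y$ with $|y - c| \le 24G$. For $c \in [\tau..N{-}\tau]$, this property depends only on $X\langle c, 56G\rangle$.

To compute the selected positions, we maintain for each block of $U_r$ its clean positions $y$ with $\rho(y) \ge r$. They form an interval, since they remain after deleting intervals of length at least $4G$ from the block. Each block has $O(1)$ centers of $A^{(r)}$ within distance $24G$. So round $r$ takes $O(|U_r|G)$ time and selects $O(|U_r|)$ positions. Over all rounds, this gives $O(N)$ time and $O(N/\tau)$ positions. There are $O(\log(N/\tau))$ rounds, and each builds $O(\log\tau)$ tries.

\emph{The set.} Let $\Gamma$ consist of all $i \in [0..N{-}2\tau]$ such that $i + \tau$ is selected or one of $i$, $i + \tau$, $i + 2\tau - 4G - 1$ is a switch. These conditions depend only on $X[i..i{+}2\tau)$, so $\Gamma$ is consistent.

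To check density, suppose that $i \le N - 3\tau + 1$ and $\Gamma \cap [i..i{+}\tau) = \emptyset$. Then there is no switch in $[i..i{+}3\tau{-}4G{-}1)$, so either all positions of $[i..i{+}3\tau{-}4G)$ are periodic or none is. In the first case, $\per(X[i..i{+}3\tau{-}1)) \le G \le \tau/3$ by Lemma~\ref{lem:fw}. In the second case, $i + \tau + 24G$ is clean. Then some position of $[i{+}\tau..i{+}\tau{+}48G]$ is selected, which contradicts $\Gamma \cap [i..i{+}\tau) = \emptyset$.

\emph{The tree.} This part follows~\cite{BirenzwigeEtAl,KempaKociumaka}. Let $\gamma_1 < \cdots < \gamma_q$ be the elements of $\Gamma$. Consider the \emph{pieces} $X[\gamma_i..\gamma_{i+1}{+}2\tau)$, for $i < q$, and $X[\gamma_q..N)\#$. Their total length is $O(N)$. By consistency, no piece is a proper prefix of another. Build their trie and number its leaves in depth first order. Replace each piece by its number and build the suffix tree of the resulting string of length $q$ in $O(q)$ time~\cite{Farach}.

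This orders the strings $X[\gamma_i..N)\#$ so that those with any given prefix are consecutive. The longest common prefix of two adjacent strings is obtained from the number of their common pieces and one lowest common ancestor query~\cite{HarelTarjan} for the first pair of different pieces. From the order and these lengths, the tree of $\Gamma$ is assembled in $O(q)$ time.
\end{proof}

\end{document}
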